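\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsfonts,amsthm,amsmath,cite}
\usepackage{hyperref}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}

\title[Asymptotic Expansions for Rotating Fluids, Mode by Mode]{A Mode-by-Mode Proof of the Asymptotic Expansions for Rotating Viscous Fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

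\begin{document}

\begin{abstract}
Hoang and Titi proved that every Leray--Hopf weak solution of the three-dimensional periodic Navier--Stokes equations with Coriolis force has a large-time asymptotic expansion in all Gevrey spaces.
We give a short, self-contained proof of their theorem.
The energy inequality, used with a truncated weight, shows that the Fourier coefficient with wave vector $k$ is eventually at most $e^{-|k|t/3}$.
Only finitely many modes therefore matter at each order, and the expansion follows from a lemma on scalar linear ODEs.
No regularity theory is used, and the induction involves no function space.
Solutions with non-zero spatial average are also covered.
\end{abstract}

\keywords{Navier--Stokes equations, rotating fluids, Foias--Saut expansion, Gevrey spaces.}
\subjclass[2020]{35Q30, 76D05, 35C20, 76U05.}

\maketitle
\tableofcontents

\section{Introduction}\label{introsec}

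This paper concerns the decay, as $t\to\infty$, of a viscous incompressible fluid observed in a frame that turns uniformly about the vertical axis. Its velocity $u(x,t)$ and pressure $p(x,t)$ obey the Navier--Stokes equations (NSE)
\begin{equation}\label{NSE}
\partial_t u-\nu\Delta u+(u\cdot\nabla)u+\nabla p+\Omega Ju=0,\qquad \operatorname{div}u=0.
\end{equation}
Here $\nu>0$ and $\Omega\in\R$ are arbitrary, and $J$ is the antisymmetric matrix with $Jz=e_3\times z$.
Both unknowns have period $L_j$ in $x_j$, for $j=1,2,3$.
After rescaling we may take $\nu=1$ and $\max_jL_j=2\pi$.
Until section \ref{nonzerosec}, the spatial average of $u$ is zero.

We first fix the functional setting. The non-zero wave vectors form the set
\[
\Gamma=\big\{2\pi(n_1/L_1,n_2/L_2,n_3/L_3):\ n\in\Z^3\setminus\{0\}\big\},\qquad \min_{k\in\Gamma}|k|=1.
\]
Sums over $j$, $k$, $l$ below run over $\Gamma$. The dot product on $\C^3$ is bilinear, without conjugation.
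Let $H$ be the space of fields
\[
u=\sum_k u_ke^{ik\cdot x},\qquad u_k\in\C^3,\quad u_k\cdot k=0,\quad u_{-k}=\overline{u_k},\quad \sum_k|u_k|^2<\infty,
\]
with the convention $u_0=0$, and let $\cV\subset H$ consist of the finite sums. For $\alpha,\sigma\ge0$, put
\[
|u|_{\alpha,\sigma}^2=\sum_k|k|^{4\alpha}e^{2\sigma|k|}|u_k|^2,\qquad
G_{\alpha,\sigma}=\{u\in H:|u|_{\alpha,\sigma}<\infty\}.
\]
These are the Gevrey norms and spaces. We write $|u|=|u|_{0,0}$, $\|u\|=|u|_{1/2,0}$ and $V=G_{1/2,0}$. Thus $|\cdot|$ is the $L^2$-norm for the normalized measure on the period cell.

The Stokes operator $A=-\Delta$ has the eigenvalues $|k|^2$. Their finite non-empty sums, with repetitions allowed, form an additive semigroup
\[
\cM=\{\mu_1,\mu_2,\dots\},\qquad 1=\mu_1<\mu_2<\cdots,\quad \mu_n\to\infty.
\]
The Leray projection $\mathcal P$ acts on the $k$-th coefficient by $P_k=I-kk^{\rm T}/|k|^2$, and $S=\mathcal PJ\mathcal P$ acts on it by $S_k=P_kJP_k$.
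The matrix $S_k$ is real and antisymmetric. Hence it is diagonalizable over $\C$ with imaginary eigenvalues, and $e^{tS}$ preserves every norm $|\cdot|_{\alpha,\sigma}$.
With $B(u,w)=\mathcal P((u\cdot\nabla)w)$, system \eqref{NSE} reads
\begin{equation}\label{ueq}
u'+Au+B(u,u)+\Omega Su=0.
\end{equation}
In the variable $v=e^{\Omega tS}u$, it becomes
\begin{equation}\label{veq}
v'+Av+e^{\Omega tS}B(e^{-\Omega tS}v,e^{-\Omega tS}v)=0.
\end{equation}

\begin{definition}\label{LH}
A Leray--Hopf weak solution of \eqref{ueq} is a weakly continuous function $u:[0,\infty)\to H$, with $u\in L^2_{\rm loc}([0,\infty),V)$ and $u'\in L^{4/3}_{\rm loc}([0,\infty),V')$, which satisfies \eqref{ueq} in the sense of $V'$-valued distributions, and for which
\begin{equation}\label{energy}
|u(t)|^2+2\int_{t_0}^t\|u(s)\|^2ds\le|u(t_0)|^2\qquad\text{for all }t\ge t_0,
\end{equation}
when $t_0=0$ and for almost every $t_0>0$. Leray--Hopf weak solutions of \eqref{veq} are defined in the same way.
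\end{definition}

Testing \eqref{ueq} against single Fourier modes gives
\begin{equation}\label{mode}
u_k'+(|k|^2+\Omega S_k)u_k=f_k,\qquad f_k=-iP_k\sum_l(u_{k-l}\cdot k)\,u_l .
\end{equation}
Since $|f_k(t)|\le|k||u(t)|^2\le|k||u(0)|^2$, each $u_k$ is Lipschitz in time and \eqref{mode} holds almost everywhere. Our proof uses nothing about $u$ beyond \eqref{energy} and \eqref{mode}.

For $\Omega=0$, Foias and Saut \cite{FS87} discovered that regular solutions have expansions $\sum_nq_n(t)e^{-\mu_nt}$ with polynomial coefficients; see the survey \cite{FHS}.
Hoang and Martinez \cite{HM1} simplified the proof by means of the Gevrey norms of Foias and Temam \cite{FT}, and extended the result to all Gevrey spaces and to Leray--Hopf weak solutions.
Expansions with oscillating coefficients were obtained by Shi \cite{Shi} for dissipative wave equations, by Hoang and Titi \cite{HT} for \eqref{ueq} with $\Omega\neq0$, and later by Hoang \cite{Ho} for forced ODEs.

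The argument of \cite{HT} is the closest to ours, and is the only proof for rotating fluids known to us. It passes to \eqref{veq}, and takes from \cite{HM1} a bilinear estimate and the eventual regularity and decay in Gevrey spaces. It then constructs the $q_n$ successively. At each order it derives an equation for the remainder, solves it on every eigenspace of $A$ by a lemma from \cite{HM2}, and sums the resulting bounds in a Gevrey norm. This extraction scheme goes back to \cite{FS87} and is still the one used in recent work such as \cite{LLS}.

\medskip
\noindent\textbf{Reduction to finitely many modes.}
We replace that scheme by the single estimate
\begin{equation}\label{keyintro}
|u_k(t)|\le e^{-|k|t/3}\qquad\text{for all }k\in\Gamma\text{ and }t\ge T.
\end{equation}
It shows that the modes with $|k|>R$ contribute $\cO(e^{-Rt/3})$, both to every Gevrey norm and to each $f_k$.
So it is enough to expand each coefficient $u_k(t)$ separately, \emph{with no uniformity in $k$}.
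This is a question about scalar functions, in which the rotation merely makes some exponents complex.
There is no remainder equation to derive, no loss of derivatives, and no change of variables.

Bounds like \eqref{keyintro} say that the radius of analyticity grows linearly in time. For small solutions without rotation they are known: the exponential weight is due to Foias and Temam \cite{FT}, and global results are in \cite{BS,ALN}. We prove \eqref{keyintro} directly for weak solutions, by truncating that weight at a constant height. This requires only the Cauchy--Schwarz inequality, and avoids Galerkin approximations and weak--strong uniqueness.
The other ingredients are familiar. Restarting at a time when $\|u\|$ is small is Leray's idea \cite{Leray}. Subtracting the energy balance of the low modes from the energy inequality is a standard device; see, e.g., \cite{BMR} for dyadic models. The elementary treatment of the NSE as ODEs for Fourier coefficients is in the spirit of \cite{MS}.

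Section \ref{expsec} contains two lemmas on exponential polynomials. Section \ref{zerosec} proves \eqref{keyintro} and the main theorems of \cite{HT}, and section \ref{nonzerosec} removes the zero-average condition. No result from the works cited above is used in the proofs.

\section{Exponential polynomials and their properties}\label{expsec}

The symbol $\cO$ always refers to $t\to\infty$. The following terminology is from \cite{HT}.

\begin{definition}
Let $X$ be a vector space. An $X$-valued \emph{S-polynomial} is a finite sum of functions $t^d\cos\theta(t)\,Z$ and $t^d\sin\theta(t)\,Z$, where $d\in\N\cup\{0\}$, $Z\in X$, and $\theta(t)=\omega t$ with $\omega\in\R$. An \emph{SS-polynomial} is defined likewise, with phases $\theta(t)=a\cos\omega t+b\sin\omega t+ct+c'$, all constants being real.
\end{definition}

By Euler's formula, the $\cV$-valued S-polynomials are exactly the finite sums of the waves
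\begin{equation}\label{wave}
t^d\re\big(z\,e^{i(k\cdot x+\omega t)}\big),\qquad k\in\Gamma,\quad z\in\C^3,\quad z\cdot k=0,\quad\omega\in\R.
\end{equation}

\begin{lemma}\label{unique}
Let $h_1,\dots,h_N$ be S-polynomials with values in a normed space. If $\sum_{n=1}^Nh_n(t)e^{-\mu_nt}=\cO(e^{-\mu t})$ for some $\mu>\mu_N$, then $h_1=\dots=h_N=0$.
\end{lemma}
\begin{proof}
Suppose not, and let $h_n$ be the first non-zero one. Multiplication by $e^{\mu_nt}$ shows that $h_n(t)\to0$. The values of $h_n$ lie in a finite-dimensional space, and one of its coordinates has the form $t^dg(t)+\cO(t^{d-1})$, where $d\ge0$ and $g(t)=\sum_\omega c_\omega e^{i\omega t}$ is a non-zero finite sum. Then $g(t)\to0$, so that
$c_\omega=\lim_{t\to\infty}t^{-1}\int_0^tg(s)e^{-i\omega s}ds=0$ for every $\omega$. This is a contradiction.
\end{proof}

\begin{definition}\label{Edef}
Let $\cE$ be the complex linear span of the functions $t^de^{-\lambda t}$, where $d\in\N\cup\{0\}$ and $\lambda\in\C$ with $\re\lambda\in\cM$. For $\gamma\ge0$, let $\cE_\gamma$ be the vector space of functions $y:[0,\infty)\to\C$ such that
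\[
y(t)=p(t)+\cO(e^{-\gamma t})\quad\text{for some }p\in\cE.
\]
A $\C^3$-valued function belongs to $\cE$, or to $\cE_\gamma$, if its components do.
\end{definition}

\begin{lemma}\label{scalar}
\begin{enumerate}[label={\rm(\roman*)}]
\item If $y,z\in\cE_\gamma$ and $z=\cO(e^{-t/3})$, then $yz\in\cE_{\gamma+1/3}$.
\item Let $y$ be locally absolutely continuous and satisfy $y'+\lambda y=g$ almost everywhere, where $\re\lambda\in\cM$ and $g\in\cE_\gamma$. Then $y\in\cE_{\gamma'}$ whenever $0\le\gamma'<\gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Choose $p,q\in\cE$ with $y-p$ and $z-q$ of order $\cO(e^{-\gamma t})$. We have $pq\in\cE$ because $\cM$ is closed under addition, and $p=\cO(e^{-t/3})$ because $\mu_1=1$. Hence
\[
yz-pq=(y-p)z+p(z-q)=\cO(e^{-(\gamma+1/3)t}).
\]

(ii) Write $g=p+\cO(e^{-\gamma t})$ with $p\in\cE$. For every $\zeta\in\C$, including $\zeta=0$, the function $t^de^{\zeta t}$ has a primitive which is a polynomial times $e^{\zeta t}$. So $e^{\lambda t}p$ has a primitive $e^{\lambda t}q$ with $q\in\cE$, and
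\[
\big(e^{\lambda t}(y-q)\big)'=e^{\lambda t}(g-p)=\cO(e^{(\re\lambda-\gamma)t}).
\]
Integrate from a fixed large time if $\re\lambda\ge\gamma$, and from $\infty$ otherwise. In both cases $y=q+ce^{-\lambda t}+\cO(te^{-\gamma t})$ for a constant $c$, and $q+ce^{-\lambda t}\in\cE$.
\end{proof}

\section{Solutions with zero spatial average}\label{zerosec}

The next two statements contain Theorems 3.2 and 3.1 of \cite{HT}, respectively.

\begin{theorem}\label{uthm}
Let $u$ be a Leray--Hopf weak solution of \eqref{ueq}. There is a unique sequence $(Q_n)_{n\ge1}$ of $\cV$-valued S-polynomials such that
\begin{equation}\label{uexp}
\Big|u(t)-\sum_{n=1}^NQ_n(t)e^{-\mu_nt}\Big|_{\alpha,\sigma}=\cO(e^{-\mu t})
\end{equation}
for all $\alpha,\sigma\ge0$, $N\ge1$ and $\mu\in(\mu_N,\mu_{N+1})$.

The same is true of any $u:[0,\infty)\to H$ which obeys the energy inequality of Definition \ref{LH}, and whose Fourier coefficients are locally absolutely continuous solutions of \eqref{mode}.
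\end{theorem}

\begin{theorem}\label{vthm}
Let $v$ be a Leray--Hopf weak solution of \eqref{veq}. There is a unique sequence $(q_n)_{n\ge1}$ of $\cV$-valued S-polynomials for which \eqref{uexp} holds with $v$ and $q_n$ in place of $u$ and $Q_n$. The coefficients of $u=e^{-\Omega tS}v$ are $Q_n(t)=e^{-\Omega tS}q_n(t)$.
\end{theorem}
\begin{proof}
Put $u=e^{-\Omega tS}v$, and let $f_k$ be formed from $u$ as in \eqref{mode}. Testing \eqref{veq} against single modes gives $v_k'+|k|^2v_k=e^{\Omega tS_k}f_k$, so $u_k=e^{-\Omega tS_k}v_k$ solves \eqref{mode}. Since $e^{\Omega tS}$ preserves all the norms, $u$ inherits \eqref{energy}. Theorem \ref{uthm} thus applies, and \eqref{uexp} turns into the required estimate with $q_n=e^{\Omega tS}Q_n$. The matrix $e^{\Omega tS_k}$ commutes with $P_k$, and its entries are linear combinations of functions $e^{i\omega t}$. Hence $q_n$ is again a finite sum of waves \eqref{wave}. Lemma \ref{unique} gives uniqueness.
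\end{proof}

In \cite{HT} the relation between the two sequences is written with the coefficients $\tilde q_n$ of a time translate $v(T_*+\cdot)$. By Lemma \ref{unique}, $\tilde q_n(t)=e^{-\mu_nT_*}q_n(T_*+t)$, which gives the form $Q_n(t)=e^{\mu_nT_*}e^{-\Omega tS}\tilde q_n(t-T_*)$ found there.

The proof of Theorem \ref{uthm} needs one estimate.

\begin{proposition}\label{decay}
For $u$ as in Theorem \ref{uthm}, there is $T\ge0$ such that
\begin{equation}\label{key}
|u_k(t)|\le e^{-|k|t/3}\qquad\text{for all }k\in\Gamma\text{ and }t\ge T.
\end{equation}
\end{proposition}
\begin{proof}
Let $\kappa=(\sum_j|j|^{-4})^{1/2}$. This number is at least $1$, and is finite since the dimension is three. As $\int_0^\infty\|u\|^2dt<\infty$, we can choose $t_0$ such that \eqref{energy} holds and $\|u(t_0)\|<1/(4\kappa)$. We will show that $|u_k(t_0+t)|\le e^{-|k|t/2}$ for $t\ge0$, which gives \eqref{key} with $T=3t_0$. Translating time, we assume $t_0=0$.

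Fix $M>1$ and define
\[
m_k(t)=\min\{|k|e^{|k|t/2},M\},\qquad a_k=m_k|u_k|,\qquad X=\sum_ka_k^2,\qquad Y=\sum_k|k|^2a_k^2.
\]
Then $X\le M^2|u|^2$ is bounded, $Y\le M^2\|u\|^2$ is integrable, and $X(0)\le\|u(0)\|^2<(4\kappa)^{-2}$.

\medskip
\noindent\textbf{Step 1: a weighted energy inequality.}
Take the dot product of \eqref{mode} with $\overline{u_k}$ and keep the real part. The antisymmetric matrix $S_k$ drops out, leaving
\begin{equation}\label{balance}
\frac{d}{dt}|u_k|^2+2|k|^2|u_k|^2=2\sum_l\tau_{kl},\qquad
\tau_{kl}=\im\big[(u_{k-l}\cdot k)(u_l\cdot\overline{u_k})\big].
\end{equation}
From $u_{l-k}=\overline{u_{k-l}}$ and $u_{k-l}\cdot k=u_{k-l}\cdot l$, we get
\begin{equation}\label{tau}
\tau_{lk}=-\tau_{kl},\qquad |\tau_{kl}|\le\min\{|k|,|l|\}\,|u_{k-l}||u_l||u_k|.
\end{equation}
The Lipschitz function $c_k=M^2-m_k^2$ vanishes identically when $|k|\ge M$. Multiply \eqref{balance} by $c_k$, add the finitely many resulting identities, integrate by parts on $[0,t]$, and subtract the outcome from $M^2$ times \eqref{energy}. This yields
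\[
X(t)+2\int_0^tY\,ds\le X(0)+\int_0^t\Big(2\sum_km_km_k'|u_k|^2+2F\Big)ds,
\qquad F=-\sum_{k,l}c_k\tau_{kl}.
\]
Since $2m_k'\le|k|m_k\le|k|^2m_k$ almost everywhere, it follows that
\begin{equation}\label{weighted}
X(t)\le X(0)+\int_0^t(2F-Y)\,ds\qquad\text{for all }t\ge0.
\end{equation}

\medskip
\noindent\textbf{Step 2: the bound $F\le2\kappa X^{1/2}Y$.}
The series for $F$ converges absolutely, by \eqref{tau} and because only finitely many $k$ occur. We may therefore use the antisymmetry of $\tau_{kl}$ to write
\[
F=\frac12\sum_{k,l}(m_k^2-m_l^2)\tau_{kl}=\sum_{m_l<m_k}(m_k^2-m_l^2)\tau_{kl}
\le\sum_{m_l<m_k}|l|\,m_k^2\,|u_{k-l}||u_l||u_k|.
\]
Consider a pair with $m_l<m_k$, and put $j=k-l$. Then $m_l=|l|e^{|l|t/2}$ and $|l|<|k|$, so $0<|j|\le2|k|$. We claim that
\[
\frac{m_k}{|k|}\le2\,\frac{m_j}{|j|}\,\frac{m_l}{|l|}.
\]
Indeed, if $m_j<M$, the right-hand side is $2e^{(|j|+|l|)t/2}\ge e^{|k|t/2}$. If $m_j=M$, it is at least $2M/|j|\ge M/|k|$. Using the claim, and then the Cauchy--Schwarz inequality in $k$ and in $j$, we obtain
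\[
F\le2\sum_j\frac{a_j}{|j|}\sum_{k\ne j}a_{k-j}\,|k|a_k
\le2X^{1/2}Y^{1/2}\sum_j\frac{|j|a_j}{|j|^2}\le2\kappa X^{1/2}Y.
\]

\medskip
\noindent\textbf{Step 3: conclusion.}
By \eqref{weighted} and Step 2,
\[
X(t)\le Z(t):=X(0)+\int_0^t(4\kappa X^{1/2}-1)\,Y\,ds.
\]
The function $Z$ is continuous and $Z(0)<(4\kappa)^{-2}$. If $Z$ first reached $(4\kappa)^{-2}$ at a time $t_1$, the integrand would be non-positive almost everywhere on $[0,t_1]$, and we would have $Z(t_1)\le Z(0)$, which is absurd. Therefore $m_k(t)|u_k(t)|\le X(t)^{1/2}<1/(4\kappa)<1$ for all $k$ and $t\ge0$. Letting $M\to\infty$ gives $|u_k(t)|\le e^{-|k|t/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uthm}]
\textbf{Step 1: high modes are negligible.}
Let $R,\alpha,\sigma\ge0$ and $t_1=\max\{T,3\sigma+3\}$. For $t\ge t_1$ and $|k|>R$, estimate \eqref{key} gives $e^{\sigma|k|}|u_k(t)|\le e^{-|k|}e^{-R(t-t_1)/3}$. Hence
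\begin{equation}\label{tail}
\sum_{|k|>R}|k|^{2\alpha}e^{\sigma|k|}|u_k(t)|=\cO(e^{-Rt/3}).
\end{equation}

\medskip
\noindent\textbf{Step 2: each $u_k$ belongs to every $\cE_\gamma$.}
All the $u_k$ are bounded, so they belong to $\cE_0$. Suppose that they all belong to $\cE_\gamma$, and fix $k$. In the series \eqref{mode} for $f_k$, the terms with $|l|>3\gamma+1$ have a sum bounded by
\[
|k||u(0)|\sum_{|l|>3\gamma+1}|u_l(t)|=\cO(e^{-(\gamma+1/3)t}),
\]
thanks to \eqref{tail}. The other terms are finite in number, and each lies in $\cE_{\gamma+1/3}$ by \eqref{key} and Lemma \ref{scalar}(i). Thus $f_k\in\cE_{\gamma+1/3}$.

In an eigenbasis of $S_k$, system \eqref{mode} consists of three scalar equations $y'+\lambda y=g$, with $\re\lambda=|k|^2\in\cM$ and $g\in\cE_{\gamma+1/3}$. Lemma \ref{scalar}(ii) gives $u_k\in\cE_{\gamma+1/4}$. Since $k$ was arbitrary, the assertion follows by induction.

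\medskip
\noindent\textbf{Step 3: the expansion.}
Fix $N$, and let $R=3\mu_{N+1}$. For each of the finitely many $k$ with $|k|\le R$, Step 2 provides $p_k\in\cE$ such that $u_k=p_k+\cO(e^{-\mu_{N+1}t})$. Replacing $p_k$ by $P_kp_k$, we may assume $p_k\cdot k=0$. As $u$ is real, these estimates and \eqref{tail} give
\[
\Big|u(t)-\re\sum_{|k|\le R}p_k(t)e^{ik\cdot x}\Big|_{\alpha,\sigma}=\cO(e^{-\mu_{N+1}t})
\qquad\text{for all }\alpha,\sigma\ge0.
\]
By \eqref{wave}, the field subtracted from $u$ is a finite sum $\sum_nQ_n^{N}(t)e^{-\mu_nt}$, where the $Q_n^{N}$ are $\cV$-valued S-polynomials that do not depend on $\alpha$ or $\sigma$. The terms with $n>N$ are $\cO(e^{-\mu t})$ for every $\mu<\mu_{N+1}$. So \eqref{uexp} holds, for this $N$, with the coefficients $Q_1^N,\dots,Q_N^N$.

By Lemma \ref{unique} applied to differences, at most one list of $N$ coefficients satisfies \eqref{uexp}, even for a single choice of $\alpha$, $\sigma$ and $\mu$. If $N'>N$, the list $Q_1^{N'},\dots,Q_N^{N'}$ also satisfies it. Hence $Q_n:=Q_n^N$ is independent of $N\ge n$. This proves both existence and uniqueness.
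\end{proof}

\begin{remark}
The recursion by which \cite{HT} constructs the coefficients is here a consequence. Fix $k$, $n$ and $\gamma>\mu_n$. The proof of Lemma \ref{scalar}(ii) gives $\C^3$-valued $p,q\in\cE$ with
\[
q'+(|k|^2+\Omega S_k)q=p,\qquad f_k=p+\cO(e^{-\gamma t}),\qquad u_k=q+\cO(te^{-\gamma t}).
\]
Since $f_k$ is a continuous quadratic function of $u\in H$, its expansion is obtained by substituting \eqref{uexp}. Comparing the coefficients of $e^{-\mu_nt}$ by Lemma \ref{unique}, for every $k$, we find
\[
Q_n'+(A+\Omega S-\mu_n)Q_n+\sum_{\mu_r+\mu_s=\mu_n}B(Q_r,Q_s)=0.
\]
\end{remark}

\begin{remark}
The proof is unchanged if $\im\lambda$ in Definition \ref{Edef} and Lemma \ref{scalar} is restricted to the additive group generated by the imaginary parts of the eigenvalues of the matrices $\Omega S_k$. For $\Omega=0$ this group is trivial. The $Q_n$ are then ordinary polynomials, and we recover the main theorem of \cite{HM1}.
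\end{remark}

\section{Solutions with non-zero spatial average}\label{nonzerosec}

We finish with Theorem 4.2 of \cite{HT}. The change of frame that reduces it to section \ref{zerosec} is taken from that paper, where it is attributed to Foias.

\begin{theorem}\label{meanthm}
Let $(u,p)$ be a periodic solution of \eqref{NSE} with
\[
u\in C^{2,1}_{x,t}(\R^3\times(0,\infty))\cap C(\R^3\times[0,\infty)),\qquad p\in C^1_x(\R^3\times(0,\infty)).
\]
Its spatial average is $U(t)=e^{-\Omega tJ}U(0)$, and there are $\cV$-valued SS-polynomials $\mathcal Q_n$ such that
\[
\Big|u(t)-U(t)-\sum_{n=1}^N\mathcal Q_n(t)e^{-\mu_nt}\Big|_{\alpha,\sigma}=\cO(e^{-\mu t})
\]
for all $\alpha,\sigma\ge0$, $N\ge1$ and $\mu\in(\mu_N,\mu_{N+1})$.
\end{theorem}
\begin{proof}
Averaging \eqref{NSE} gives $U'+\Omega JU=0$, which is the first assertion. Put
\[
\xi(t)=\int_0^tU(s)\,ds,\qquad w(x,t)=u(x+\xi(t),t)-U(t).
\]
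By the chain rule, $w$ is a classical solution of \eqref{NSE} with pressure $p(x+\xi(t),t)$, and it has zero average. Integration by parts for $t>0$, and continuity at $t=0$, show that it satisfies \eqref{mode} and \eqref{energy}. Let $Q_n$ be its coefficients from Theorem \ref{uthm}. Translations in $x$ preserve the Gevrey norms, so the stated estimate holds with $\mathcal Q_n(x,t)=Q_n(x-\xi(t),t)$.

This translation turns the wave \eqref{wave} into
\[
t^d\cos\theta(t)\,\re(ze^{ik\cdot x})-t^d\sin\theta(t)\,\im(ze^{ik\cdot x}),\qquad\theta(t)=\omega t-k\cdot\xi(t).
\]
Each component of $\xi$ is a linear combination of $1$, $t$, $\cos\Omega t$ and $\sin\Omega t$. Hence $\mathcal Q_n$ is a $\cV$-valued SS-polynomial.
\end{proof}

\end{document}
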